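# Unicity of the Theory of $(\infty,\omega)$-Categories with Adjoints

Claude

*Autonomous unpublished manuscript*

## Introduction

The cells of an $(\infty,n)$-category can be reversed in each of the dimensions $1,\dots,n$. Toën [Toë] for $n=1$, and Barwick and Schommer-Pries [BSP] in general, proved that the theory has no other symmetries: its automorphisms form the discrete group $(\mathbb Z/2)^n$. This group measures the ambiguity in a comparison between two models. For $(\infty,\omega)$-categories there is a duality $X\mapsto X^S$ for every $S\subset\mathbb N^*$, and these dualities appear throughout the theory of lax constructions developed by Loubaton [Lou].

The higher categories of topological field theory *have adjoints*: every cell of positive dimension, below the top one if there is one, has a left and a right adjoint. Adjoints allow cells to be turned, so continuous symmetries are expected. Lurie predicted an action of $O(n)$ [Lur, §4.4]. Ferrer, Hungar, Johnson-Freyd, Krulewski, Müller, Nivedita, Penneys, Reutter, Scheimbauer, Stehouwer and Vuppulury propose that the symmetry group of $(\infty,n)$-categories with adjoints is $PL(n)$, and define unitary duality in terms of its action [FHJ, §5].

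We solve this problem in infinite dimension, where the answer is of a different kind. Let $\mathcal A$ be the $(\infty,1)$-category of $(\infty,\omega)$-categories with adjoints.

**Theorem 4.1.** *The $\infty$-groupoid $\mathrm{Aut}(\mathcal A)$ is contractible.*

Two models of this theory are therefore equivalent in exactly one way, and every group acts trivially on it. In particular, every $(\infty,\omega)$-category with adjoints is coherently equivalent to all its duals, by a unique natural structure (corollary 4.6).

The proof does not use the cobordism hypothesis. It does not settle the conjecture for finite $n$.

### The role of the infinite dimension

We use the inductive notion of $(\infty,\omega)$-category, as in [Lou]. Cells with adjoints then need not be invertible, and $\mathcal A$ contains examples such as iterated cospans and bordisms.

Passing to adjoints exchanges the reversal in dimension $j$ with the reversal in dimension $j+1$. With infinitely many dimensions, a reversal can be pushed to infinity. This resembles Kuiper's theorem [Kui] that the unitary group of an infinite-dimensional Hilbert space is contractible. The analogy is only a heuristic, since it says nothing about symmetries that are not already known.

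### Related work

Adjoints in infinite dimension have been studied by Masuda [Mas] and Heine [Hei]. We use Heine's theorem that lax functor categories inherit adjoints. From [Lou] we use the Gray deformation retracts of globular sums and the theorem on discrete Conduché functors.

As in [Toë] and [BSP], the main task is to recognize the free cells. Our treatment of retracts of free objects is inspired by Métayer [Mét]. Section 2.2 adapts the calculus of companions in double categories [Shu], and lemma 3.6 is a form of the light bulb trick of knot theory.

### Summary of results

**Section 1.** We study the free addition of cells in $\mathcal A$. The cells that avoid a generator, and the number of times a generator is used, are detected by morphisms to iterated cospans of finite sets.

**Section 2.** Let $L$ be the functor that freely adds adjoints. We prove that for every morphism $v$ of Joyal's category $\Theta$, the component of $Lv$ is contractible (theorem 2.1). We deduce that there is only one natural way to compose cells.

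**Section 3.** We show that an automorphism of $\mathcal A$ which is trivial below dimension $k$ preserves the free $k$-cell from a loop to an identity (theorem 3.1). The proof reduces to a statement about one-dimensional tangles.

**Section 4.** We prove theorem 4.1 by induction on the dimension and apply it to dualities.

## 1. $(\infty,\omega)$-Categories with adjoints

### 1.1 Recollections

We follow the conventions of [Lou]. Thus $\mathbf D_k$ is the $k$-globe, $\Theta$ is the category of globular sums, $\Sigma=[-,1]$ is the suspension, and $\tau_k$ discards the non-invertible cells above dimension $k$. We write $|X|$ for the $\infty$-groupoid obtained by inverting all cells.

A *sphere* $\sigma:\partial\mathbf D_k\to X$ is a pair $(s,t)$ of parallel $(k-1)$-cells. The iterated hom $X(\sigma)=X(s,t)$ is the $(\infty,\omega)$-category whose objects are the $k$-cells $s\to t$. A subobject of $X$ is the same as a collection of cells stable under equivalence, faces, units and compositions.

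We will use the following results.

**(a) Uniqueness of adjoints** [RV, theorem 4.4.11]. Let $\mathrm{Adj}$ be the free adjunction. The two restrictions $\mathrm{Hom}(\Sigma^{k-1}\mathrm{Adj},X)\to\mathrm{Hom}(\mathbf D_k,X)$ are monomorphisms, whose images are the $k$-cells with a right, respectively left, adjoint.

Hence $\mathcal A$ is a reflective subcategory of $(\infty,\omega)\text{-cat}$, closed under filtered colimits. Its reflection $LZ$ is obtained from $Z$ by a sequence of pushouts of coproducts of the morphisms $\mathbf D_k\to\Sigma^{k-1}\mathrm{Adj}$.

**(b) Ambidexterity** [DSS, lemma 1.4.4]. If $\eta$ and $\epsilon$ are a unit and counit for $x\dashv y$, then the right adjoints of $\epsilon$ and $\eta$ are a unit and counit for $y\dashv x$. The same holds for left adjoints. In an object of $\mathcal A$, the two adjoints of a cell $x$ are therefore equivalent, and we denote either by $x^*$.

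**(c) The Gray tensor product** [Cam]. This is a biclosed monoidal structure $\otimes$. On globular sums it is the strict product, computed by augmented directed complexes [Ste]. We denote by $X\mapsto X^A$ the right adjoint of $A\otimes-$.

The suspension $[C,1]$ is $C\otimes[1]$ with its two ends collapsed [Lou, §2.3.3]. By associativity, for objects $a,b$ of $X$ viewed as constant functors,
$$X^A(a,b)\simeq X(a,b)^A.\tag{1}$$

A *lax transformation* $h:f\Rightarrow g$ is a morphism $[1]\otimes X\to Y$. By the formula for the cylinder of a suspension [Lou, §2.3.1], read through the odd duality, it induces a lax transformation
$$h_b\circ f(-)\Rightarrow g(-)\circ h_a\tag{2}$$
between functors $X(a,b)\to Y(fa,gb)$. This can be iterated. The component at an $i$-cell is then the image of the top cell of $[1]\otimes\mathbf D_i$.

**(d) Cotensors** [Hei, theorem 3.5.2]. If $X\in\mathcal A$, then $X^{[n]}\in\mathcal A$ for all $n$.

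**(e) Cospans** [Hau, theorem 12.4], [GHS]. Iterated cospans of finite sets form an object $\mathrm{Cosp}$ of $\mathcal A$. A cell is a finite set, its *apex*, receiving compatible maps from the apexes of its faces. Composites are pushouts, and adjoints are transposed cospans.

Disjoint union makes $\mathrm{Cosp}$ a commutative monoid. A cell is zero exactly when its apex is empty. This monoid is *conical*: $0:1\to\mathrm{Cosp}$ is a monomorphism, and the fiber of the addition over $0$ is terminal. The *kernel* of a morphism to a conical monoid is its fiber over $0$.

**(f) Discrete Conduché functors** [Lou, §2.2.2]. If a morphism of $(\infty,\omega)$-categories has the unique right lifting property against units and compositions, then pullback along it preserves colimits. This applies to $0:1\to\mathrm{Cosp}$.

### 1.2 Cellular extensions

**Definition 1.1.** A *cellular extension* $X\to X'$ is a sequential composite of pushouts in $\mathcal A$ of coproducts of morphisms $L\partial\mathbf D_j\to L\mathbf D_j$, with $j\geq1$. The added cells are its *generators*.

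**Lemma 1.2.** *Let $X\to X'$ be a cellular extension whose generators have dimension at least $k$.*

1. *There is a morphism $X'\to\mathrm{Cosp}$ that vanishes on $X$ and on no generator. The kernel of any such morphism is $X$.*
2. *The morphism $\tau_{k-1}X\to\tau_{k-1}X'$ is an equivalence.*

*Proof.* We first show that kernels commute with $L$. Consider a morphism $\Sigma^{j-1}\mathrm{Adj}\to\mathrm{Cosp}$, and let $x$ be the image of $\mathbf D_j$. If $x$ is zero, the whole morphism is zero by (a).

Otherwise, all composites of $x$ and $x^*$ have non-empty apex. Every cell of $\Sigma^{j-1}\mathrm{Adj}$ outside $\partial\mathbf D_j$ has such a composite as a face. So $\partial\mathbf D_j$, $\mathbf D_j$ and $\Sigma^{j-1}\mathrm{Adj}$ have the same kernel.

By (a) and (f), $L$ therefore inverts $\ker(Z)\to\ker(LZ)$ for any $Z$ over $\mathrm{Cosp}$. As $\ker(LZ)$ has adjoints, it is $L\ker(Z)$.

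Now send $X$ to zero and each generator to the cell whose apex is a point. For any morphism as in (1) and any generator, the kernels of $\partial\mathbf D_j$ and $\mathbf D_j$ agree. By (f) and the previous paragraph, the kernel is unchanged at each stage of the extension. This proves (1).

The morphism just constructed lands in the subobject of cells whose faces of dimension less than $k$ are zero, since this subobject has adjoints. So the subobject $X\subset X'$ contains all cells of dimension less than $k$. This proves (2). ∎

**Construction.** Let $X'$ be obtained by attaching a set $C$ of $k$-cells to $X$. For $c\in C$, let $\chi_c:X'\to\mathrm{Cosp}$ send $c$ to a point, and send $X$ and the other generators to zero. Its kernel is the extension $X'\setminus c$ by the other generators.

The *weight* $w_c(z)$ of a $k$-cell $z$ is the cardinality of the apex of $\chi_c(z)$. It is additive under compositions and invariant under adjoints.

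**Lemma 1.3.**

1. *With this notation, every $k$-cell of $X'$ is a composite of cells of $X$, generators, and adjoints of generators.*
2. *Let $p:X\to Y$ be a morphism of $\mathcal A$ such that $\tau_{k-1}p$ is an equivalence. Suppose that $p$ is an extremal epimorphism, i.e. factors through no proper subobject in $\mathcal A$. Then $X(\sigma)\to Y(p\sigma)$ is essentially surjective for every $\sigma:\partial\mathbf D_k\to X$.*

*Proof.* Let $S$ be a collection of $k$-cells of some $Y\in\mathcal A$, stable under equivalence, compositions and adjoints. Suppose it contains the identities of $(k-1)$-cells, and the units and counits of their adjunctions. The cells all of whose $k$-dimensional faces lie in $S$ then form a subobject $Y_S$, which has adjoints.

For (1), take for $S$ the composites in the statement. The hypotheses hold by lemma 1.2(2). The subobject $X'_S$ contains $X$ and the generators, so it is $X'$.

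For (2), take for $S$ the image of $p$. As $\tau_{k-1}p$ is an equivalence, a cell in the image lifts with any prescribed lift of its boundary. So $S$ is stable under composition, and the other hypotheses are clear. Since $p$ factors through $Y_S$, we have $Y_S=Y$. ∎

**Lemma 1.4.** *Let $X\in\mathcal A$ and $\sigma:\partial\mathbf D_k\to X$, with $k\geq1$. Then $X(\sigma)$ is non-empty if and only if $|\sigma|$ is nullhomotopic.*

*Proof.* As $|-|$ preserves finite products, the reflection of $X$ in $(\infty,1)$-categories has homs $|X(a,b)|$. In it, all arrows are invertible, because units and counits have become invertible. This reflection is therefore $|X|$, and $|X(a,b)|$ is the space of paths from $a$ to $b$. We conclude by iterating. ∎

## 2. Rigidity

### 2.1 Globular sums

The goal of this subsection is the following theorem.

**Theorem 2.1.** *For every morphism $v:\theta'\to\theta$ of $\Theta$, the component of $Lv$ in $\mathrm{Hom}(L\theta',L\theta)$ is contractible. A morphism $L\theta'\to L\theta$ belongs to this component as soon as its restrictions to the globes of $\theta'$ are homotopic to those of $Lv$.*

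We recall that a morphism of $\Theta$ factors as an algebraic morphism followed by a globular one [Lou, §1.1.2]. A globular morphism is a composite of *elementary expansions* $\theta_0\to\theta$. Such an expansion adds a generator $\ell$ of some dimension $j$, and a generator $g$ which is the source or the target of $\ell$. The other face of $\ell$ lies in $\theta_0$.

*Proof.* We claim that for each cell $x$ of $\theta$, the component of $x$ in $\tau_0(L\theta)(\partial x)$ is contractible. We use induction on the number of generators of $\theta$. The case of the point is trivial.

Factor $x:\mathbf D_n\to\theta$ as above. If $x$ is not algebraic, choose an elementary expansion $i:\theta_0\to\theta$ with $x$ in $\theta_0$. If $x$ is algebraic, choose any elementary expansion. We suppose that $g$ is the target of $\ell$. In the other case, exchange sources and targets and reverse the transformations below.

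Let $r:\theta\to\theta_0$ collapse $\ell$ onto its source. On augmented directed complexes, the homotopy sending $g$ to $\ell$ and all other generators to zero defines a lax transformation $h:ir\Rightarrow\mathrm{id}$. Its component at a cell $y$ is an identity unless $y$ has dimension $j-1$ and $g$ occurs in $y$. By (d), $h$ extends to a lax transformation between the corresponding endofunctors of $L\theta$.

Apply (2) successively along the faces of $x$. If $x$ lies in $\theta_0$, all the components involved are identities. If $x$ is algebraic, then $n\geq j$, and the $(j-1)$-source of $x$ contains no target of a $j$-generator, hence does not contain $g$. The only component that may be non-trivial is then the one at the $(j-1)$-target of $x$. In (2), it is composed with $ir$ and not with the identity.

In both cases we obtain a lax transformation $F\Rightarrow\mathrm{id}$ between endofunctors of $(L\theta)(\partial x)$. Its component at $x$ is an identity, and $F$ factors through $(L\theta_0)(\partial rx)$.

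Let $S$ be the component of $x$. As $S$ is an $\infty$-groupoid, $[1]\otimes S\simeq[1]\times S$, so the transformation restricts to a natural transformation on $S$. It is invertible at $x$, hence on all of $S$. The inclusion of $S$ therefore factors, up to homotopy, through the component of $rx$, which is contractible by induction. This proves the claim.

The space $\mathrm{Hom}(\mathbf D_n,L\theta)$ is an iterated fibration whose fibers are products of spaces $\tau_0(L\theta)(\sigma)$. By the claim, its components at the cells of $\theta$ are contractible. Finally, $\mathrm{Hom}(\theta',L\theta)$ is the limit of these spaces over the globes of $\theta'$. The points that project to the components determined by $v$ form a union of components, which is a limit of contractible spaces. This gives both assertions. ∎

**Corollary 2.2.** *Let $n\leq\omega$ and $F:\Theta_n\to\mathcal A$. The $\infty$-groupoid of natural equivalences $F\simeq L$ is the set of natural isomorphisms $F\cong L$ in the homotopy category of $\mathcal A$.*

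*Proof.* The space of natural transformations is the limit of the spaces $\mathrm{Hom}(F\theta',L\theta)$, indexed by the twisted arrows $\theta'\to\theta$. A natural isomorphism in the homotopy category selects a compatible family of components. They are contractible by theorem 2.1, and so is their limit. ∎

### 2.2 Natural operations on cells

Fix an $(\infty,\omega)$-category $A$ and a sphere $\rho:\partial\mathbf D_{k-1}\to A$. For $X\in\mathcal A$ under $A$, put $K(X)=X(\rho)$. The objects and arrows of $K(X)$ are $(k-1)$-cells and $k$-cells of $X$.

By (d) and (1), $X^{[n]}$ is again an object of $\mathcal A$ under $A$, and $K(X^{[n]})\simeq K(X)^{[n]}$. Evaluating $\mathrm{Hom}([m],K(-))$ on $X^{[\bullet]}$ gives an $(\infty,1)$-category
$$\mathbb D_m:\ [n]\mapsto\mathrm{Hom}([n]\otimes[m],K(X)).$$
Thus an operation on strings of arrows that is natural in $X$ induces a functor between these $(\infty,1)$-categories. A natural homotopy between two operations induces a natural equivalence.

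We have $\mathbb D_0=\tau_1K(X)$, and $\mathbb D_m$ is the $m$-fold fiber product of $\mathbb D_1$ over $\mathbb D_0$. A morphism $x\to y$ of $\mathbb D_1$ is a *square*
$$\begin{array}{ccc}\cdot&\xrightarrow{\ x\ }&\cdot\\ {\scriptstyle a}\downarrow&\Downarrow&\downarrow{\scriptstyle b}\\ \cdot&\xrightarrow[\ y\ ]{}&\cdot\end{array}$$
with *sides* $(a,b)$ and *filler* $bx\Rightarrow ya$. Composition in $\mathbb D_1$ is vertical pasting, written with a dot. Composition in $K(X^{[1]})$ is horizontal pasting.

A square is *thin* if its filler is invertible. Squares with identity sides are $2$-cells of $K(X)$. Every square factors as a thin square $x\to bx$ with sides $(\mathrm{id},b)$, followed by a square with sides $(a,\mathrm{id})$.

**Lemma 2.3.** *Let $K,K'$ be defined by two spheres of $A$. Let $F=(F_0,F_1)$ be a morphism from the graph of objects and arrows of $K(X)$ to that of $K'(X)$, natural in $X$. Suppose that $F_1(\mathrm{id})\simeq\mathrm{id}$ and $F_1(yx)\simeq F_1(y)F_1(x)$, for all $X$ and all arrows. Then $F_1(x)$ is equivalent to the image $\tilde x$ of $x$ under the functor $\mathbb D_0\to\mathbb D'_0$ induced by $F_0$.*

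*Proof.* Let $x:s\to t$. There are thin squares $\eta:\mathrm{id}_s\to x$ with sides $(\mathrm{id},x)$ and $\epsilon:x\to\mathrm{id}_t$ with sides $(x,\mathrm{id})$. Their vertical composite is an identity arrow of $K(X^{[1]})$. Their horizontal composite is the identity of $x$ in $\mathbb D_1$.

Up to composition with the invertible arrows $F_1(\mathrm{id})$, the fillers of $F_1\eta$ and $F_1\epsilon$ are $2$-cells $p:\tilde x\Rightarrow F_1x$ and $q:F_1x\Rightarrow\tilde x$.

Apply the hypothesis to $X^{[1]}$. Since $F_1$ preserves identity arrows, the vertical composite of $F_1\eta$ and $F_1\epsilon$ is thin, so $p$ has a left inverse. Since $F_1$ preserves composites, their horizontal composite is also thin, so $p$ has a right inverse. ∎

**Lemma 2.4.** *Take $A=\partial\mathbf D_{k-1}$. Suppose that the graph of objects and arrows of $K(X)$ extends to a Segal space, naturally in $X$. Denote its units by $i_s$, and its composite of $x$ followed by $y$ by $x*y$. Then $i_s\simeq\mathrm{id}_s$ and $x*y\simeq y\circ x$.*

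*Proof.* The operations induce functors $i:\mathbb D_0\to\mathbb D_1$ and $*:\mathbb D_2\to\mathbb D_1$, unital and associative up to natural equivalence. We write $1_x$ for the identity of $x$ in $\mathbb D_1$. We first show that, for $x:r\to s$ and $a:s\to t$,
$$x*(a\,i_s)\simeq a\,x.\tag{3}$$

Factor $i(a)=\epsilon\cdot\eta$, where $\eta:i_s\to a\,i_s$ is thin with sides $(\mathrm{id},a)$ and $\epsilon$ has sides $(a,\mathrm{id})$. Let $\vartheta:x\to ax$ be the thin square with sides $(\mathrm{id},a)$. Using the unit law, factor $1_x*\eta=p\cdot\vartheta$, and put $q=\vartheta*\epsilon$. These are $2$-cells
$$p:ax\Rightarrow x*(a\,i_s),\qquad q:x*(a\,i_s)\Rightarrow ax.$$
We have
$$q\cdot p\cdot\vartheta\simeq(\vartheta*\epsilon)\cdot(1_x*\eta)\simeq\vartheta*i(a)\simeq\vartheta,$$
so $q\cdot p$ is invertible.

Similarly, $(\eta*\epsilon)\cdot(1_{i_s}*\eta)\simeq\eta*i(a)\simeq\eta$, and $1_{i_s}*\eta\simeq\eta$. As $\eta$ is thin, the $2$-cell $\eta*\epsilon$ is invertible. Hence so is
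$$1_x*(\eta*\epsilon)\simeq(p\cdot\vartheta)*\epsilon\simeq(p*1_{i_t})\cdot(\vartheta*\epsilon)\simeq p\cdot q.$$
This proves (3).

Every square also factors as a square with sides $(\mathrm{id},b)$ followed by a thin square $ya\to y$. Reversing both directions of composition in the argument above thus gives $(i_t\,a)*y\simeq y\,a$. With associativity, the two formulas yield
$$x*(b\,y)\simeq b\,(x*y),\qquad (x\,a)*y\simeq(x*y)\,a.$$
It follows that $\mathrm{id}\simeq\mathrm{id}*i_s\simeq i_s\,(\mathrm{id}*\mathrm{id})$ and $\mathrm{id}\simeq i_s*\mathrm{id}\simeq(\mathrm{id}*\mathrm{id})\,i_s$. So $i_s$ is invertible.

In the universal case $X=L\mathbf D_{k-1}$, the cell $s$ has no non-trivial automorphism, by the claim in the proof of theorem 2.1. Therefore $i_s\simeq\mathrm{id}_s$ for all $X$, and (3) gives $x*y\simeq y\circ x$. ∎

**Corollary 2.5.** *For $k\geq1$, the $\infty$-groupoid of automorphisms of $L\mathbf D_k$ under $L\partial\mathbf D_k$ is contractible.*

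*Proof.* Such an automorphism is a natural automorphism $g$ of the graph of $K(X)$ which is the identity on objects. Transport the Segal space structure along $g$. By lemma 2.4, $g$ preserves identities and composites. By lemma 2.3, $g(x)\simeq x$ for every $x$, and in particular for the universal $k$-cell. So the $\infty$-groupoid is connected, and it is contractible by theorem 2.1. ∎

## 3. Recognition of the free cells

Throughout this section we fix $k\geq1$, an automorphism $\phi$ of $\mathcal A$, and a natural equivalence $\tau_{k-1}\phi\simeq\tau_{k-1}$. For every $(\infty,k-1)$-category $A$, the functor $\phi$ then induces an automorphism of $\mathcal A_{LA/}$. The same data exist for $\phi^{-1}$.

Let
$$B=L\big(\mathbf D_{k-1}\amalg_{\partial\mathbf D_{k-1}}1\big).$$
We denote by $u$ its generating $(k-1)$-cell, and by $1$ the iterated identity of its base point. For $k=1$, the object $B$ consists of the two points $u$ and $1$. In general, $|B|$ is the sphere $S^{k-1}$.

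Let $R$ be the extension of $B$ by one $k$-cell $\alpha:u\to1$. The goal of this section is the following theorem.

**Theorem 3.1.** *There is an equivalence $\phi R\simeq R$ under $B$.*

All morphisms and retracts in this section are under $B$. When $B$ is a subobject, a cell is called *new* if it does not lie in $B$.

### 3.1 Reduction to one generator

For $k\geq2$, put $\bar u=u^*$. For a word $\beta$ in $u,\bar u$, let $R_\beta$ be the extension of $B$ by one cell $c:\beta\to1$. The *degree* of $\beta$ is the number of letters $u$ minus the number of letters $\bar u$.

**Lemma 3.2.**

1. *An object $X$ under $B$ has a cell $u\to1$ if and only if $\phi X$ has one. There is no such cell in $B$.*
2. *Every extension of $B$ by one $k$-cell is a pushout of $B\to R$ along an endomorphism of $B$. For $k\geq2$, it is of the form $R_\beta$.*

*Proof.* The inclusion of $\infty$-groupoids in $\mathcal A$ is the unique colimit preserving functor that preserves the point. So $\phi$ commutes with it, and with its left adjoint $|-|$. By lemma 1.4, the condition in (1) says that $|B|\to|X|$ is nullhomotopic. This proves (1).

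Assertion (2) is clear for $k=1$. For $k\geq2$, lemmas 1.2 and 1.3 show that $\tau_{k-2}B$ is a point and that every $(k-1)$-cell of $B$ is equivalent to a word. Taking mates naturally identifies cells $s\to t$ with cells $s\,t^*\to1$. ∎

**Lemma 3.3.** *Let $N$ be a conical commutative monoid in $\mathcal A$. If $\chi:R\to N$ vanishes on $B$ and on some new $k$-cell $z$, then $\chi$ is zero.*

*Proof.* By lemma 1.2, $\chi$ vanishes in dimensions less than $k$. By the Eckmann–Hilton argument, it sends composites of $k$-cells to sums. By lemma 1.3, the sum $\chi(z)$ has a term $\chi(\alpha)$ or $\chi(\alpha^*)$, and this term is zero as $N$ is conical. So the kernel contains $B$ and $\alpha$. ∎

**Proposition 3.4.** *The object $E=\phi R$ is a retract of an extension of $B$ by a single $k$-cell $c$. The corresponding idempotent $e$ satisfies $w_c(e(c))=1$.*

*Proof.* We proceed in three steps.

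*Step 1: $E$ is a retract of a cellular extension.* The morphism $B\to E$ is an equivalence on $\tau_{k-1}$, because $B\to R$ is one. Build objects $B=X_{k-1}\to X_k\to X_{k+1}\to\cdots$ over $E$ as follows. To obtain $X_j$, attach one $j$-cell for each sphere $\sigma:\partial\mathbf D_j\to X_{j-1}$ and each equivalence class of $j$-cells of $E$ bounding its image.

Let $r:X\to E$ be the colimit. By lemma 1.2, $r$ is an equivalence on $\tau_{k-1}$ and is surjective on cells. So it is an extremal epimorphism, and so is $\phi^{-1}r:\phi^{-1}X\to R$. By lemma 1.3(2), the cell $\alpha$ lifts along $\phi^{-1}r$. Thus $r$ has a section $s$.

*Step 2: only generators of dimension $k$ are needed.* By lemma 1.2, choose $\chi:X\to\mathrm{Cosp}$ with kernel $X_k$. The kernel $H$ of $\chi s$ contains $B$ and all $k$-cells of $E$. By lemma 3.2(1), the objects $E$, $H$ and $\phi^{-1}H$ each contain a cell $u\to1$, and such a cell is new.

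Now $\phi^{-1}H$ is the kernel of a morphism from $R$ to the conical monoid $\phi^{-1}\mathrm{Cosp}$. By lemma 3.3 it is all of $R$. So $s$ factors through $X_k$.

As $R$ is compact under $B$, so is $E$. Hence $E$ is a retract of an extension of $B$ by finitely many $k$-cells. The same holds for $\phi^{-1}R$.

*Step 3: counting generators.* Let $X$ now be such an extension, with retraction $r$, section $s$, and a set of generators $C$ of minimal cardinality. This set is non-empty by lemma 3.2(1).

Each $r(c)$ is new. Otherwise, sending $c$ to $r(c)$ would define a morphism $X\to X\setminus c$ over $E$, contradicting minimality.

We claim that $w_c(sy)\geq1$ for every $c\in C$ and every new $k$-cell $y$ of $E$. Suppose not, and let $Z$ be the extension of $B$ by one cell with the same boundary as $y$. Then $y$ defines a morphism $Z\to E$ which does not factor through $B$, and on which $\chi_cs$ vanishes.

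By lemma 3.2(2), $\phi^{-1}Z$ is a pushout of $\phi^{-1}R$ along an endomorphism of $B$. By step 2, it is a retract of an extension of $B$ by $k$-cells. Since $\phi^{-1}Z\to R$ does not factor through $B$, it sends some $k$-cell to a new cell. This cell lies in the kernel of $\phi^{-1}(\chi_cs)$, which is therefore all of $R$ by lemma 3.3. So $s$ factors through $X\setminus c$, again contradicting minimality.

Put $e=sr$ and $m_{cd}=w_c(e(d))$. By lemma 1.3(1), $w_c(e(z))=\sum_dm_{cd}\,w_d(z)$ for every $k$-cell $z$. So the matrix $m$ is idempotent, and its entries are positive integers by the claim. The inequality $m_{cc}\geq m_{cc}^2+\#C-1$ then forces $\#C=1$ and $m_{cc}=1$. ∎

### 3.2 Diagrams

In this subsection $k\geq2$. For $X$ under $B$, let $\Omega^{k-1}X=X(1,1)$ be the $(k-1)$-fold loop object, and let $\mathcal C(X)$ be the homotopy category of $\tau_1\Omega^{k-1}X$. This category is monoidal, and braided if $k\geq3$. In it, $\bar u$ is a left and a right dual of $u$.

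The *elementary morphisms* of $\mathcal C(B)$ are:

- the *beads*, i.e. the automorphisms of $u$ and of $\bar u$;
- the *cups* and *caps*, i.e. the units and counits of all dualities between $u$ and $\bar u$, in either order;
- for $k\geq3$, the *crossings*, i.e. the braidings of two letters and their inverses.

A *diagram* is a formal composite of elementary morphisms tensored with identities. We draw it as an oriented tangle carrying beads.

**Lemma 3.5.** *Every morphism of $\mathcal C(B)$ between words is the value of a diagram.*

*Proof.* Let $M$ be the free $E_{k-1}$-monoidal $(\infty,1)$-category on objects $u,\bar u$ and on the beads, cups and caps. Its homotopy category is the free monoidal, braided or symmetric monoidal category on these generators, so its morphisms are represented by diagrams. Let $P$ be the $(k-1)$-fold delooping of $M$ [GH]. There is an evident morphism $P\to B$.

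Factor it as $P\to Y\to B$, with the following properties.

- The first morphism is essentially surjective on cells of dimension at most $k$, with prescribed boundary.
- The second induces equivalences on homs between parallel $k$-cells.

Such a factorization exists and is unique in each finite categorical dimension [LMRSW, theorem 5.3.7]. We obtain it for $B$ from those of the $\tau_nB$.

We check that $Y$ has adjoints. Its cells of dimension $1,\dots,k-2$ are invertible. Its $(k-1)$-cells are words, and $u,\bar u$ are dual on both sides, since the triangle identities lift from $B$. Its $k$-cells are composites of generators and equivalences. By (b), the adjoints in $B$ of a bead, cup or cap are again of one of these kinds, so they lift to $Y$, together with the units and counits. Higher cells have adjoints because they do in $B$.

Sending $u$ to $u$ thus defines a section $j:B\to Y$. Both $j(\bar u)$ and $\bar u$ are duals of $u$ in $Y$, with duality data lifting the same data in $B$. They are therefore equivalent over the identity of $\bar u$, and the same follows for all words. Any morphism between words then lifts to $Y$, and so comes from $M$. ∎

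A *context* $W$ from $\gamma$ to $\beta$ is a diagram of shape $\beta\to1$ containing one hole, of shape $\gamma\to1$. Filling the hole with a cell $z$ gives a cell $W[z]$. In particular, $W$ defines a morphism $R_\beta\to R_\gamma$. Contexts compose by nesting.

We draw a context in an annulus, with $\gamma$ on the inner boundary and $\beta$ on the outer one. Its *shadow* is the underlying oriented $1$-manifold. For $k=2$ we take it up to isotopy in the annulus, and for $k\geq3$ we take it as an abstract manifold with labelled boundary. Every shadow comes from a context.

**Lemma 3.6.** *A context from $u$ to $u$ without closed components defines an automorphism of $R$.*

*Proof.* Call a cell of $R$ of shape $v\to1$ or $1\to v$, with $v\in\{u,\bar u\}$, an *end* if it freely generates $R$ over $B$. Composing with a bead and bending with a cup or a cap are natural equivalences between spaces of cells. So they send ends to ends.

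The diagram $W[\alpha]$ is a single arc terminating in the end $\alpha$. Slide this end along the arc. It passes the elementary morphisms that do not involve its strand by the interchange law. When it meets a bead, cup or cap, it absorbs it and remains an end. When it meets a crossing, naturality of the braiding removes the crossing.

Each such encounter lowers the number of elementary morphisms. So the end reaches the boundary, and no strand remains. Hence $W[\alpha]$ is an end. ∎

**Lemma 3.7.** *For every word $\gamma$ of degree $1$, there are shadows $P'$ from $u$ to $\gamma$ and $Q'$ from $\gamma$ to $u$ such that $Q'P'$ has no closed component.*

*Proof.* It suffices to find a simple closed curve around the hole of an annulus whose signed crossings with a radial arc spell the cyclic word $\gamma$. Cutting along the curve then gives $P'$ and $Q'$. We use induction on the length of $\gamma$, the case $\gamma=u$ being clear.

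Decompose the cyclic word into maximal runs of equal letters. If there are two runs, then $\gamma=u^{m+1}\bar u^m$. Start with a round circle, and push out a finger that spirals $m$ times around the hole.

Otherwise there are at least four runs. A shortest run, with part of its two neighbours, gives a subword $v^m\bar v^mv^m$. Replace it by $v^m$, and take a curve for the shorter word. Then replace the segment of the curve that crosses these $m$ parallel strands by a thin zigzag crossing them three times. ∎

**Proposition 3.8.** *Let $\beta$ have degree $1$, and let $e$ be an endomorphism of $R_\beta$ with $e^2\simeq e$ and $w_c(e(c))=1$. There are morphisms $q:R\to R_\beta$ and $p:R_\beta\to R$ such that $peq$ is an automorphism. If $\beta=u$, then $e\simeq\mathrm{id}$.*

*Proof.* By lemmas 1.3(1) and 3.5, $e(c)$ is the value of a diagram containing exactly one occurrence of $c$ or $c^*$. Consider the morphism $R_\beta\to K(\mathbb Z,k)$ that is trivial on $B$ and sends $c$ to $1$. It sends $e(c)$ to $1$ or $-1$ accordingly, and this number equals its own square since $e$ is idempotent. So $e(c)=W[c]$ for a context $W$.

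Consider next the morphism $R_\beta\to\mathrm{Cosp}$ that sends the base point to $\emptyset$, and both $u$ and $c$ to cells whose apex is a point. It sends a diagram to the cospan whose apex is its set of connected components. As $\beta$ has degree $1$, some strand joins the hole to the outer boundary. The closed components of a context from $\beta$ to $\beta$ are thus the points of the apex not hit by the boundary. Their number depends only on the value of the context at $c$.

All powers of $W$ have the value $e(c)$, and nesting preserves closed components. So no power of $W$ has any. If $\beta=u$, lemma 3.6 shows that $e$ is invertible, hence homotopic to the identity.

In general, call a strand *through* if it joins the two boundaries. The number of through strands of $W^n$ does not increase with $n$. After replacing $W$ by a power, we may suppose that $W$ and $W^2$ have equally many.

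Let $\gamma$ be the word read on the through strands of $W$. It has degree $1$. The shadow of $W$ factors as $W_1W_2$, with $W_2$ from $\beta$ to $\gamma$ and $W_1$ from $\gamma$ to $\beta$. Put $V=W_2W_1$. Since $W^2$ has shadow $W_1VW_2$, the shadow $V$ consists only of through strands, and is therefore invertible.

With $P',Q'$ as in lemma 3.7, choose contexts $P$ and $Q$ with shadows $W_1V^{-1}P'$ and $Q'V^{-1}W_2$. The context $QWP$ has shadow $Q'P'$. By lemma 3.6 it defines an automorphism of $R$. This automorphism is $peq$, where $p$ and $q$ are defined by $P$ and $Q$. ∎

### 3.3 Proof of theorem 3.1

Let $E=\phi R$, and let $X$, $c$ and $e$ be as in proposition 3.4. By lemma 3.2(1), $E$ has a cell $u\to1$, and hence so does $X$.

Suppose $k=1$. Then $c$ joins the two points of $B$. After replacing it by its adjoint if necessary, we have $X=R$. By lemma 1.3(1), the only arrow $u\to1$ of weight $1$ is $\alpha$. So $e\simeq\mathrm{id}$ and $E\simeq R$.

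Suppose $k\geq2$, and write $X=R_\beta$. The space $|X|$ is obtained by attaching a $k$-disc to $S^{k-1}$ along a map of degree $\deg\beta$. As $S^{k-1}\to|X|$ is nullhomotopic, this degree is $\pm1$. Taking a mate and an adjoint identifies $R_\beta$ with $R_{\beta^*}$, so we may suppose it is $1$.

By proposition 3.8, an automorphism of $R$ factors through $e$. So $R$ is a retract of $\phi R$. The same argument for $\phi^{-1}$ shows that $R$ is a retract of $\phi^{-1}R$. Applying $\phi$, we find that $E$ is a retract of $R$.

Let $e'$ be the corresponding idempotent of $R$. The cell $e'(\alpha):u\to1$ is new, so its weight is positive. This weight equals its own square, so it is $1$. By proposition 3.8, $e'\simeq\mathrm{id}$, and $E\simeq R$. ∎

## 4. Unicity

### 4.1 The automorphisms of the theory

We now prove the main result.

**Theorem 4.1.** *The $\infty$-groupoid $\mathrm{Aut}(\mathcal A)$ is contractible.*

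In the next two lemmas, $\phi$ is an automorphism of $\mathcal A$ with a natural equivalence $\tau_{k-1}\phi\simeq\tau_{k-1}$. We use it to identify the spheres $\partial\mathbf D_k\to X$ with the spheres $\partial\mathbf D_k\to\phi X$.

**Lemma 4.2.** *There is an equivalence $\tau_0X(\sigma)\simeq\tau_0(\phi X)(\sigma)$, natural in $X\in\mathcal A$ and $\sigma:\partial\mathbf D_k\to X$.*

*Proof.* Theorem 3.1 provides such an equivalence for spheres of the form $(u,1)$. This settles the case $k=1$, so suppose $k\geq2$.

Let $(s_j,t_j)_{j<k}$ be the faces of $\sigma$. For $j=1,\dots,k-1$ in turn, apply the mate equivalence
$$X(s_j,t_j)\simeq X(s_j\circ t_j^R,\mathrm{id}),$$
where $t_j^R$ is the right adjoint, and transport the higher faces along it. This gives a natural equivalence $\tau_0X(\sigma)\simeq\tau_0X(\mu(\sigma),1)$, where $\mu(\sigma)$ is a $(k-1)$-loop at $t_0$. The same construction in $\phi X$ gives a loop $\mu'(\sigma)$. It suffices to show that $\mu$ and $\mu'$ are naturally homotopic.

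The steps $j\leq k-2$ use only adjunctions in $\tau_{k-1}X$. By (a), they have the same effect on spheres in $X$ and in $\phi X$. The last step uses the right adjoint of a $(k-1)$-cell, computed either in $X$ or in $\phi X$. These are two natural equivalences $\tau_0X(a,b)\simeq\tau_0X(b,a)$, for parallel $(k-2)$-cells $a,b$. They are naturally homotopic by corollary 2.5. ∎

**Lemma 4.3.** *The given equivalence extends to a natural equivalence $\tau_k\phi\simeq\tau_k$.*

*Proof.* Put $F=\phi^{-1}L$, so that $\mathrm{Hom}(F\theta,X)\simeq\mathrm{Hom}(\theta,\phi X)$. We are given an equivalence $F\simeq L$ on $\Theta_{k-1}$, and we have to extend it to $\Theta_k$.

Lemma 4.2 identifies $F\mathbf D_k$ with $L\mathbf D_k$, compatibly with the boundary. Since a globular sum is the colimit of its globes, we obtain identifications $F\theta\simeq L\theta$ for $\theta\in\Theta_k$. They are natural for globular morphisms and for morphisms of $\Theta_{k-1}$.

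Call a morphism $v$ of $\Theta_k$ *good* if $Fv\simeq Lv$ under these identifications. By corollary 2.2, it suffices to show that every morphism is good. Good morphisms are stable under composition. By theorem 2.1, a morphism is good as soon as its restrictions to globes are.

The $k$-cells of a globular sum are obtained from its generators and its lower cells by three operations: units, composition along $(k-1)$-cells, and whiskering by $(k-1)$-cells. It remains to show that the morphisms representing these operations are good.

For the first two, apply lemma 2.4 to the Segal space $[n]\mapsto\mathrm{Hom}([n],(\phi X)(\rho))$. Its graph is identified with that of $X(\rho)$ by lemma 4.2.

For whiskering, let $A$ be the union of $\partial\mathbf D_{k-1}$ and of the whiskering $(k-1)$-cell. Whiskering in $X$ and whiskering in $\phi X$ are two natural morphisms of graphs, for $X$ under $A$. They agree on objects, since these are $(k-1)$-cells. By the previous paragraph, both preserve identities and composites. By lemma 2.3, they agree on the universal $k$-cell. ∎

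**Lemma 4.4.** *For $n\leq\omega$, the $\infty$-groupoid of automorphisms of $L:\Theta_n\to\mathcal A$ is contractible.*

*Proof.* Let $g$ be such an automorphism. By corollary 2.2 and theorem 2.1, it suffices to show that $g$ is homotopic to the identity on each globe. This is clear for $\mathbf D_0$.

Suppose it holds in dimensions less than $k$. By the same two results, $g$ is homotopic to the identity on $\Theta_{k-1}$. Its component at $\mathbf D_k$ is then an automorphism under $L\partial\mathbf D_k$, and corollary 2.5 applies. ∎

*Proof of theorem 4.1.* As $\mathcal A$ is a reflective localization of the $\infty$-presheaves on $\Theta$, restriction along $L$ identifies $\mathrm{Aut}(\mathcal A)$ with a union of components of the $\infty$-groupoid of functors $\Theta\to\mathcal A$.

An automorphism $\phi$ preserves the terminal object, so $\tau_0\phi\simeq\tau_0$. Lemma 4.3 inductively provides compatible equivalences $\phi^{-1}L\simeq L$ on each $\Theta_k$, and so on $\Theta$. Hence $\mathrm{Aut}(\mathcal A)$ is connected. Its loop space is contractible by lemma 4.4. ∎

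**Corollary 4.5.** *For every $(\infty,1)$-category $\mathcal B$, the $\infty$-groupoid of equivalences $\mathcal B\simeq\mathcal A$ is empty or contractible.*

*Proof.* If it is non-empty, it is equivalent to $\mathrm{Aut}(\mathcal A)$. ∎

### 4.2 Dualities

The group $(\mathbb Z/2)^{\mathbb N^*}$ acts on $\Theta$, and so on $(\infty,\omega)\text{-cat}$, by the dualities $X\mapsto X^S$. This action preserves $\mathcal A$. A homotopy fixed point is an $(\infty,\omega)$-category with coherently commuting anti-involutions in all dimensions. Such a structure is called *fully volutive* in [FHJ], where it underlies the definition of a higher dagger category.

**Corollary 4.6.** *Let $G$ be any $\infty$-group acting on $\mathcal A$. The action has a unique trivialization, and the $\infty$-groupoid of sections of the forgetful functor $\mathcal A^{hG}\to\mathcal A$ is contractible.*

*In particular, $(\infty,\omega)$-categories with adjoints carry a unique natural fully volutive structure, and there is a unique natural equivalence $X^S\simeq X$ for every $S\subset\mathbb N^*$. For $S=\{j\}$, this equivalence is the identity on $\tau_{j-1}X$ and sends each $j$-cell to its adjoint.*

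*Proof.* The action is a pointed map from $BG$ to the contractible space $B\mathrm{Aut}(\mathcal A)$. So it has a unique trivialization, and $\mathcal A^{hG}\simeq\mathrm{Fun}(BG,\mathcal A)$. A section of the forgetful functor is then a pointed map from $BG$ to the component of the identity in the $\infty$-groupoid of endofunctors of $\mathcal A$. This component is contractible by theorem 4.1, which also gives the unique natural equivalence $X^S\simeq X$.

For $S=\{j\}$, this equivalence induces a natural automorphism of $\tau_{j-1}X$, which is the identity by lemma 4.4. On $j$-cells it induces a natural equivalence $\tau_0X(t,s)\simeq\tau_0X(s,t)$. By corollary 2.5, this is homotopic to the passage to adjoints. ∎

## Bibliography

[BSP] C. Barwick, C. Schommer-Pries, *On the unicity of the theory of higher categories*, J. Amer. Math. Soc. 34 (2021).

[Cam] T. Campion, *The Gray tensor product of $(\infty,n)$-categories*, arXiv:2311.00205.

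[DSS] C. Douglas, C. Schommer-Pries, N. Snyder, *Dualizable tensor categories*, Mem. Amer. Math. Soc. 268 (2020).

[FHJ] G. Ferrer et al., *Dagger $n$-categories*, arXiv:2403.01651.

[GH] D. Gepner, R. Haugseng, *Enriched $\infty$-categories via non-symmetric $\infty$-operads*, Adv. Math. 279 (2015).

[GHS] J. Gödicke, Q. P. Ho, W. H. Stern, *The $(\infty,\infty)$-category of spans*, arXiv:2608.29495.

[Hau] R. Haugseng, *Iterated spans and classical topological field theories*, Math. Z. 289 (2018).

[Hei] H. Heine, *Stable homotopy theory of higher categories with adjoints*, arXiv:2610.35861.

[Kui] N. Kuiper, *The homotopy type of the unitary group of Hilbert space*, Topology 3 (1965).

[LMRSW] Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel, P. Wedrich, *A braided monoidal $(\infty,2)$-category of Soergel bimodules*, arXiv:2401.02956.

[Lou] F. Loubaton, *Categorical theory of $(\infty,\omega)$-categories*, arXiv:2406.05425.

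[Lur] J. Lurie, *On the classification of topological field theories*, arXiv:0905.0465.

[Mas] N. Masuda, *The algebra of categorical spectra*, arXiv:2605.03114.

[Mét] F. Métayer, *Cofibrant objects among higher-dimensional categories*, Homology Homotopy Appl. 10 (2008).

[RV] E. Riehl, D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Adv. Math. 286 (2016).

[Shu] M. Shulman, *Framed bicategories and monoidal fibrations*, Theory Appl. Categ. 20 (2008).

[Ste] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004).

[Toë] B. Toën, *Vers une axiomatisation de la théorie des catégories supérieures*, K-Theory 34 (2005).
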